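\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathcal R}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\title{Rigorous Bounds on the Field-Induced Gap and the Lowest Absorption Line
of Antiferromagnetic Chains with a Staggered $g$-Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A field $h$ applied to a chain compound such as NENP generates a transverse
staggered field $h_s$, which keeps the gap $\Delta$ open. The best rigorous
bound has been $\Delta\ge h_s$. For the axially symmetric spin-$S$ chain we
prove $\Delta\ge h_s/\sqrt{1-M^2/S^2}$ at every field, where $M$ is the
magnetisation. At and above saturation, $\Delta$ lies between constant multiples
of $J^{1/5}h_s^{4/5}+h-h_{\rm sat}$. In a Haldane chain below its critical field
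$h_c$, $\Delta$ is at least $h_c-h$, up to a constant and a logarithmic factor,
and obeys a second bound in terms of the staggered moment. At every field the
lowest excited level is connected to the ground state by the uniform
magnetisation.
\end{abstract}
\maketitle

Far-infrared measurements on the $S=1$ chain compound NENP \cite{lu} show a line
at the field-shifted Haldane gap, although momentum conservation should forbid
it. The line does not go to zero frequency at the critical field. Mitra and
Halperin \cite{mh} traced both facts to the alternating $g$-tensor, which turns
about one percent of the applied field into a staggered field $h_s$ \cite{chiba}.
Their calculation was a mean field treatment of a phenomenological boson theory,
and numerical work supports it \cite{sakai,sieling}. Scaling arguments predict
that a gap opened by $h_s$ grows faster than linearly \cite{oa}. In particular,
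Fouet, Tchernyshyov and Mila \cite{fouet} predicted a gap of order $h_s^{4/5}$
at the saturation field of a chain.

Rigorous results are recent. Using the Lee--Yang theorem, Rayudu and Takahashi
\cite{rt} proved a gap proportional to $h_s$. Bravyi, Gosset, Liu and Wong
\cite{bglw} obtained the optimal constant, which in our units gives
$\Delta\ge h_s$, and Wei \cite{wei} extended this to non-Hermitian generators.
These bounds depend on neither the exchange nor the uniform field, and give no
information on absorption. Here we apply the Lee--Yang property along the axis
perpendicular to \emph{both} fields. This gives a correlation inequality for the
first excited state, from which stronger bounds follow.

We consider a ring of even length $N\ge4$ with
\begin{equation}
H=\sum_j\Bigl[J\,\vec S_j\cdot\vec S_{j+1}+D(S^z_j)^2-hS^z_j-h_s(-1)^jS^x_j\Bigr],
\label{ham}
\end{equation}
where $J>0$, $D\ge0$, $h\ge0$ and $h_s>0$. This is the model of Ref.~\cite{mh}
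for a field along the chain, without the rhombic and staggered parts of the
single ion anisotropy. Let $f$ be the normalised ground state, $E_0$ its energy
and $\Delta$ the gap. Put $M=\langle S^z_j\rangle$ and
$m=(-1)^j\langle S^x_j\rangle$. We prove four statements, with positive
constants $c,c_0,C$ that do not depend on $N$, $h$ or $h_s$.

(a) For every spin and all fields,
\begin{equation}
\Delta\ \ge\ \frac{h_s}{\sqrt{1-M^2/S^2}} .
\label{a}
\end{equation}

(b) Let $S$ be an integer, and suppose that at $h=h_s=0$ the ground state
$\Omega$ is unique, with gap $\gamma$. Let $h_c$ be the zero-field excitation
energy of the lowest state with $\sum_jS^z_j=1$. For $h<h_c$ and any number
$I\ge\int_0^{h_s}m(h,t)\,dt/t$,
\begin{equation}
\Delta\ \ge\ \frac{c\,h_s}{I\,\ln^4(2+1/I)} .
\label{b1}
\end{equation}
In the same range of $h$, and for every $h_s>0$,
\begin{equation}
\Delta\ \ge\ \frac{c\,(h_c-h)}{\ln^4[2+(h_c-h)/h_s]} .
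\label{b2}
\end{equation}
Here $c$ depends only on $S$, $D/J$ and a lower bound on $\gamma/J$. For $S=1$
the hypothesis, with $\gamma/J$ bounded below on all sufficiently long even
rings, has been proved at $D=0$ \cite{openai} and for some $D$ near $J/4$
\cite{rs}.

(c) Let $h_{\rm sat}=4JS+(2S-1)D$. If $h\ge h_{\rm sat}$, $h_s\le c_0J$ and
$N\ge(J/h_s)^{2/5}$, then
\begin{equation}
c\ \le\ \frac{\Delta}{J^{1/5}h_s^{4/5}+h-h_{\rm sat}}\ \le\ C ,
\label{c}
\end{equation}
with constants depending only on $S$.

(d) For all fields, the first excited level contains a state $g$ that is
invariant under the screw symmetry of the chain and has
$\langle g|\sum_jS^z_j|f\rangle\ne0$.

We begin by rotating the odd spins through $\pi$ about $z$. The exchange becomes
$-J(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}-S^z_jS^z_{j+1})$, the staggered field becomes
uniform, and the screw operation becomes a translation. With
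$S^\pm=\sum_jS^\pm_j$, define
\[
X=\tfrac12(S^++S^-),\qquad Y=S^+-S^-,\qquad Z=\sum_jS^z_j .
\]
The off-diagonal elements of $H$ in the $S^z$ basis are nonpositive and connect
all configurations. Hence $f$ is unique, positive and translation invariant.
Only the staggered field fails to commute with $Z$, which gives the familiar
identity \cite{oa}
\begin{equation}
(H-E_0)Zf=\tfrac12h_sYf .
\label{ward}
\end{equation}

Represent each spin by the symmetric states of $2S$ spins $1/2$, which we call
qubits. A state has amplitudes $\psi(A)$, where $A$ is the set of up qubits, and
we identify it with the polynomial $\psi(z)=\sum_A\psi(A)\prod_{a\in A}z_a$. A
polynomial is \emph{stable} if it has no zero with all its variables in the open
upper half plane $\HH$. We use two standard facts \cite{bb}. First, the class of
stable or identically zero polynomials is closed under products, limits,
differentiation, identification of variables, setting a variable to a real
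value, and real M\"obius substitutions that preserve $\HH$. Second, a linear map
$T$ on polynomials of degree at most one in each variable preserves this class
if its symbol $T[\prod_a(z_a+w_a)]$ is stable in $(z,w)$.

The operator $e^{-tH}$ preserves stability. This is the theorem of Asano and of
Suzuki and Fisher \cite{sf} for the $y$ axis (see also \cite{bbl,wei}), and it
is quickly checked with the Trotter formula. The field factors are real
$2\times2$ matrices of positive determinant, and act by M\"obius substitutions.
Since $(S^z)^2=S(S+1)-(S^x)^2-(S^y)^2$, every other factor can be taken to be
$\exp[t(s^x_as^x_b+s^y_as^y_b\pm s^z_as^z_b)]$ with $t\ge0$. After relabelling,
its symbol is proportional to
$(x_1+x_2)(x_3+x_4)+\kappa(x_1+x_3)(x_2+x_4)$ with $\kappa\ge0$. A zero would
make a cross ratio negative, so that $x_1,x_4$ would separate $-x_2,-x_3$ on a
circle or line. This is impossible, as the two pairs lie on opposite sides of
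the real axis. Applying $e^{-t(H-E_0)}$ to $\prod_a(1+z_a)$ and letting
$t\to\infty$ now shows that $f$ is stable.

Let $\CC$ be the set of real states $g$ for which $g(z)+xf(z)$ is stable in
$(x,z)$. Equivalently, ${\rm Im}(g/f)\ge0$ when all $z_a\in\HH$. This is a
closed convex cone that contains $\pm f$ and is invariant under translations and
under $e^{-t(H-E_0)}$. It also contains $S^+f$ and $-S^-f$. To see this, write
$f=f_0+z_af_1$, so that stability gives ${\rm Im}(f_0/f_1)\ge0$. Then
$\sigma^+_af/f=1/(z_a^{-1}+f_1/f_0)$ and $-\sigma^-_af/f=-1/(z_a+f_0/f_1)$ both
lie in $\HH$.

The cone contains a first excited state. Take a state $\psi=\psi'+i\psi''$, with
$\psi',\psi''$ real, that has no zeros in the closed half planes, infinity
included. Such states form an open set, which contains $\prod_a(z_a+i)$ and is
invariant under multiplication by nonzero complex numbers. The maximum principle
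gives $|\psi'-i\psi''|\le|\psi|$ in the half planes, so $\psi'+x\psi''$ is
stable. We may choose $\psi$ so that $\langle f|\psi\rangle=i$ and so that
$\psi'$ has a nonzero projection $g$ on the first excited level. Then
\[
e^{-t(H-E_0)}\bigl(e^{t\Delta}\psi'+x\psi''\bigr)\ \longrightarrow\ g+xf
\qquad(t\to\infty),
\]
and therefore $g\in\CC$.

We also need partial scalar products. For $g,g'\in\CC$ and a set $B$ of qubits,
the polynomial
\begin{equation}
\sum_{A,A'\subset B}z^Aw^{A'}\sum_{K\subset B^c}
(g'+yf)(A'\cup K)\,(g+xf)(A\cup K)
\label{contr}
\end{equation}
has no zero with $x,z_a\in\HH$ and $y,w_a\in-\HH$. Indeed, $g'+yf$ is real, so
it has no zeros in the lower half planes. In its product with $g+xf$, for each
$a\notin B$, we replace $w_a$ by $1/w_a$, clear the denominator, set $w_a=z_a$
and extract the coefficient of $z_a$. These steps preserve the absence of zeros
and produce (\ref{contr}), which is not identically zero because $f>0$. For
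$B=\emptyset$ and $g,g'\perp f$, the polynomial is $\langle g'|g\rangle+xy$, and
$xy$ can be any positive number. As multiples of $f$ may be added to $g'$,
\begin{equation}
\langle g'|g\rangle\ge0\qquad\text{for } g,g'\in\CC,\quad g\perp f .
\label{dual}
\end{equation}

We now derive the central inequality. For $g\in\CC$ put
$W_a=\langle g|\sigma^+_a-\sigma^-_a|f\rangle$ and
$W(g)=\sum_aW_a=\langle g|Y|f\rangle$. Let $q$ be any real function of the
$z$ components of the qubits in $B$, and let $\sd(q)$ be its standard deviation
in the ground state. We claim that $W_a\ge0$ and
\begin{equation}
\bigl|\langle f|q|g\rangle-\langle q\rangle\langle f|g\rangle\bigr|
\ \le\ \sd(q)\sum_{a\in B}W_a .
\label{key}
\end{equation}

For the proof, define
\[
F_{A'A}=\sum_{K\subset B^c}f(A'\cup K)f(A\cup K),\qquad
G_{A'A}=\sum_{K\subset B^c}f(A'\cup K)g(A\cup K).
\]
The coefficient of $y$ in (\ref{contr}) is
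$\sum(G_{A'A}+xF_{A'A})z^Aw^{A'}$, and it has no zeros in the same domain. Write
$F_A=F_{AA}$, $r_A=G_{AA}/F_A$ and
\[
u_a(A)=G_{A\setminus a,\,A\cup a}-G_{A\cup a,\,A\setminus a}.
\]
The quantity $u_a(A)$ does not depend on whether $a\in A$, and its sum over
$A\subset B\setminus a$ is $W_a$.

Fix two different subsets $A,A'$ of $B$ and numbers $c_a>0$. Where $A$ and $A'$
agree, set $z_a=w_a=0$ if $a\notin A$, and take the coefficient of $z_aw_a$ if
$a\in A$. Elsewhere substitute
\[
z_a=-w_a=c_at\quad(a\in A'\setminus A),\qquad
z_a=-w_a=-1/(c_at)\quad(a\in A\setminus A').
\]
The ratio $G/F$ becomes a real rational function $r(t)$ with ${\rm Im}\,r\ge0$
on $\HH$, $r(0)=r_A$ and $r(\infty)=r_{A'}$. It must have the form
$r_{A'}+\sum_k\alpha_k/(t_k-t)$, with $\alpha_k>0$ and $t_k$ real and nonzero.
Because the matrix $F$ is symmetric, it contributes no term of first order in
$t$ or in $1/t$. Expanding at $t=0$ and at $t=\infty$ therefore gives
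\[
\sum_k\frac{\alpha_k}{t_k^2}=\frac1{F_A}\sum_{a\in A\triangle A'}c_au_a(A),\qquad
\sum_k\alpha_k=\frac1{F_{A'}}\sum_{a\in A\triangle A'}\frac{u_a(A')}{c_a},
\]
where $A\triangle A'$ is the symmetric difference. The case
$A\triangle A'=\{a\}$ shows that $u_a\ge0$. Since
$r_A-r_{A'}=\sum_k\alpha_k/t_k$, the Cauchy--Schwarz inequality and optimisation
over the $c_a$ yield
\begin{equation}
\sqrt{F_AF_{A'}}\,|r_A-r_{A'}|\le\sum_{a\in A\triangle A'}\sqrt{u_a(A)u_a(A')}.
\label{pair}
\end{equation}
(This step is Loewner's two-point inequality \cite{loewner}. Related exchange
inequalities for stable polynomials appear in \cite{anari}.)

Now take the $\ell^2$ norm of (\ref{pair}) over ordered pairs $(A,A')$. The left
side gives $\sqrt2$ times the standard deviation of $r_A$ under the probability
distribution $F_A$. On the right, the term $a$ has norm $\sqrt2\,W_a$. By the
triangle inequality, the standard deviation of $r_A$ is at most
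$\sum_{a\in B}W_a$. The left side of (\ref{key}) is the absolute value of the
covariance of $q$ and $r_A$, so (\ref{key}) follows.

Apply (\ref{key}) to a first excited state $g\in\CC$, with $B$ the set of all
qubits and $q(A)=g(A)/f(A)$. It gives $W(g)\ge\|g\|>0$. The average of $g$ over
translations lies in $\CC$ and has the same $W$, so it is nonzero. We may thus
take $g$ to be normalised and translation invariant, and all its $W_a$ are then
equal. From (\ref{ward}),
\begin{equation}
\Delta\,\langle g|Z|f\rangle=\tfrac12h_sW(g),\qquad W(g)\ge1 .
\label{element}
\end{equation}
This proves (d). Next write $Z$ as the sum of the $z$ components of the qubits.
Each has standard deviation $\frac12\sqrt{1-M^2/S^2}$, so (\ref{key}) gives
$\langle g|Z|f\rangle\le\frac12\sqrt{1-M^2/S^2}\,W(g)$. With (\ref{element})
this proves (a). Equality holds in (\ref{a}) for free spins, $J=D=0$, at every
$h$.

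The same argument applies to any local density for $Z$. If $Z=\sum_jq_j$, where
the $q_j$ are the translates of a function $q$ of $\ell$ consecutive $S^z$
variables, then $\langle g|Z|f\rangle\le\ell\,\sd(q)\,W(g)$. Hence
\begin{equation}
\Delta\ \ge\ \frac{h_s}{2\ell\,\sd(q)} .
\label{density}
\end{equation}

We turn to (b). The plan is to construct a density that almost always vanishes
in $\Omega$, and to bound the rate at which $h_s$ makes it fluctuate.

First, $\Omega$ remains the unique ground state at $h_s=0$ for all $h<h_c$. The
argument is that of Ref.~\cite{wei}. At zero fields, apply $e^{-\beta H}$ to
$\prod_a(1+z_a)$ and set all $z_a$ equal. The result has only real zeros, so its
coefficients are log-concave. Letting $\beta\to\infty$ shows that the lowest
energy $E(n)$ in the sector $Z=n$ is convex in $n$. Spin reversal gives
$E(n)=E(-n)$ and $Z\Omega=0$. Hence $E(n)-E(0)\ge|n|h_c$, and also
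$h_c\ge\gamma$.

Let $\RR$ be the inverse of $H-E_0$ on the orthogonal complement of $f$,
extended by $\RR f=0$. As $\RR$ is the time integral of $e^{-t(H-E_0)}$ on that
complement, $g_+=\RR S^+f$ and $g_-=-\RR S^-f$ belong to $\CC$. They are
translation invariant. Perturbation theory gives
$\partial f/\partial h_s=\RR Xf=(g_+-g_-)/2$. By (\ref{ward}),
$g_++g_-=(2/h_s)(Z-\langle Z\rangle)f$, and $[Z,Y]=2X$ then gives
\begin{equation}
W(g_+)+W(g_-)=2Nm/h_s .
\label{wsum}
\end{equation}
Let $p(h_s)$ be the ground state probability of an event that depends on $\ell$
consecutive $S^z$ variables. Applying (\ref{key}) to its indicator function,
with $g_+$ and with $g_-$, we find $|dp/dh_s|\le2\ell\sqrt p\,m/h_s$. Therefore
\begin{equation}
\sqrt{p(h_s)}\le\sqrt{p(0)}+\ell I ,
\label{drift}
\end{equation}
where $p(0)$ is the probability in $\Omega$.

To construct the density, take $2\le\ell<N$ and define
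\[
\bar s_j=\frac1\ell\sum_{k=1}^{\ell}S^z_{j+k},\qquad
\theta_j=\sum_{k=1}^{\ell}\frac k\ell\,S^z_{j+k}.
\]
Here $e^{2\pi i\theta_j}$ is the local twist operator \cite{twist}. Choose
$\theta_*$ so that $\langle e^{2\pi i(\theta_j-\theta_*)}\rangle_\Omega\ge0$, and
let $\eta_j\in[-\frac12,\frac12)$ be $\theta_j-\theta_*$ reduced modulo $1$. Set
\[
q_j=\bar s_j+\eta_{j+1}-\eta_j .
\]
This function depends on $\ell+1$ spins, and satisfies $|q_j|\le S+1$ and
$\sum_jq_j=Z$. It is an integer, because
$\bar s_j+\theta_{j+1}-\theta_j=S^z_{j+\ell+1}$. In particular it vanishes
whenever $|\bar s_j|$, $|\eta_j|$ and $|\eta_{j+1}|$ are all less than $1/4$.

The gap $\gamma$ makes the exceptions rare, by a standard concentration argument
\cite{conc}. For any real function $\Phi$ of the $S^z$ configuration $\sigma$,
the variational principle at zero fields gives
\begin{equation}
\gamma\Var_\Omega\Phi\le\tfrac12\langle[\Phi,[H,\Phi]]\rangle_\Omega
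\le\tfrac12\sum_{\sigma\ne\sigma'}\Omega(\sigma)^2|H_{\sigma\sigma'}|
\,[\Phi(\sigma)-\Phi(\sigma')]^2 .
\label{poincare}
\end{equation}
Each bond allows at most two spin exchanges, with
$|H_{\sigma\sigma'}|\le JS(S+1)/2$. An exchange alters $\bar s_j$, or
$\theta_j$ modulo $1$, by at most $1/\ell$, and only $\ell+1$ bonds do so. With
$\kappa=JS(S+1)/\gamma$, Eq.~(\ref{poincare}) applied to $\bar s_j$,
$\cos2\pi\theta_j$ and $\sin2\pi\theta_j$ gives
\[
\langle\bar s_j^2\rangle_\Omega\le\kappa/\ell,\qquad
\langle1-\cos2\pi\eta_j\rangle_\Omega\le8\pi^2\kappa/\ell .
\]
Let $\xi$ be $|\bar s_j|$ or $|\eta_j|$. For $\ell\ge\ell_0(\kappa)$, the event
$\xi\le1/8$ thus has probability at least $1/2$.

Now take $\lambda=\sqrt{\ell/4\kappa}$ and
$\Phi=\exp[\frac\lambda2\max(\xi-\frac18,0)]$. Increasing $\ell_0$ if necessary,
an exchange alters $\Phi$ by at most $\lambda\Phi/\ell$. Then (\ref{poincare})
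gives $\Var\Phi\le\langle\Phi^2\rangle/4$, that is,
$\langle\Phi\rangle\ge\sqrt{3\langle\Phi^2\rangle/4}$. On the other hand
$\Phi=1$ with probability at least $1/2$, so
$\langle\Phi\rangle\le1+\sqrt{\langle\Phi^2\rangle/2}$. Together these give
$\langle\Phi^2\rangle\le40$, and $\xi\ge1/4$ has probability at most
$40e^{-\lambda/8}$. The event $q_j\ne0$ therefore has
$p(0)\le120e^{-\lambda/8}$. If $\ell\ge N$ we use $q_j=Z/N$ instead, for which
$p(0)=0$.

In either case, (\ref{drift}) gives, in the state $f$,
\[
\sd(q)\le(S+1)\bigl[11e^{-\lambda/16}+(\ell+1)I\bigr].
\]
Choose $\ell=\lceil C\ln^2(2+1/I)\rceil$, with $C$ large enough that
$\ell\ge\ell_0$ and $e^{-\lambda/16}\le I$. Then (\ref{density}), with
$\ell+1$ in place of $\ell$, gives (\ref{b1}).

To obtain (\ref{b2}) we bound $I$. Since
$dm/dh_s=(2/N)\langle Xf|\RR|Xf\rangle$, Eqs.~(\ref{wsum}) and (\ref{dual}) give
\[
\frac m{h_s}-\frac{dm}{dh_s}=\frac2N\langle S^+f|g_-\rangle\ge0 .
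\]
So $m/h_s$ does not increase with $h_s$, a known consequence of the Lee--Yang
property (see, e.g., \cite{miyao}). Thus $m\le\chi h_s$, where $\chi$ is the
staggered susceptibility at $h_s=0$. The vector $X\Omega$ lies in the sectors
$Z=\pm1$, where excitation energies are at least $h_c-h$. Also
$\|X\Omega\|^2\le\langle[X,[H,X]]\rangle_\Omega/2\gamma\le CN$, with $H$ taken
at zero fields. Hence $\chi\le C/(h_c-h)$. Using $I=Ch_s/(h_c-h)$ in (\ref{b1})
completes the proof of (b).

We now consider the saturation field. Here $\lesssim$, $\gtrsim$ and $\asymp$
indicate bounds up to constants that depend only on $S$. Put
\[
n_j=S-S^z_j,\qquad\rho=\langle n_j\rangle,\qquad\delta=h-h_{\rm sat}\ge0,\qquad
\ell=\lceil(J/h_s)^{2/5}\rceil,\qquad\epsilon=J/\ell^2 .
\]
Then $\ell\le N$ and $\epsilon\asymp h_s\sqrt\ell\asymp J^{1/5}h_s^{4/5}$.
Measured from the fully polarised state, the rotated Hamiltonian is
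$H_0+\delta\sum_jn_j-h_sX$, where
\[
H_0=\sum_j\bigl[J(S^2-\vec S_j\cdot\vec S_{j+1})+2Jn_jn_{j+1}+Dn_j(n_j-1)\bigr].
\]
Every term of $H_0$ is nonnegative. Also $m^2\le S^2-M^2\le2S\rho$.

We need a local exclusion bound, of the kind introduced by Dyson and Lenard
\cite{dl}. Let $H_\ell$ be the sum of the $J$ terms of $H_0$ over the bonds
inside a segment of $\ell$ sites. It conserves the number $n$ of down qubits in
the segment. We claim that
\begin{equation}
H_\ell\ge\epsilon\,(n-1)/8S .
\label{excl}
\end{equation}
Let $\nu_a$ be the projector on the down state of qubit $a$, and let $P_e$
exchange a pair $e$ of qubits on adjacent sites. Then
$S^2-\vec S_j\cdot\vec S_{j+1}=\frac12\sum_e(1-P_e)$, summed over the pairs on
that bond. Given $a\ne b$ in the segment, at most $\ell-1$ such exchanges, none
involving $b$, carry $a$ to a qubit $a'$ on a site adjacent to that of $b$. For
any state $\psi$ the triangle inequality gives
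\[
\|\nu_a\nu_b\psi\|\le\|\nu_{a'}\nu_b\psi\|+\sum_e\|\nu_b(1-P_e)\psi\|,
\]
where $e$ runs along the path. Squaring and enlarging the sums,
\[
\langle\nu_a\nu_b\rangle\le\ell\Bigl[\sum_{a'}\langle\nu_{a'}\nu_b\rangle
+2\sum_{e\not\ni b}\langle\nu_b(1-P_e)\rangle\Bigr].
\]
Now $a'$ runs over all qubits of the segment on sites adjacent to that of $b$,
and $e$ over all pairs in the segment that avoid $b$. If $\psi$ has a definite
$n\ge1$, the sum of the bracket over $b$ is at most $4n\langle H_\ell\rangle/J$.
There are at most $2S\ell$ choices of $a$, so
$n(n-1)\le8S\ell^2n\langle H_\ell\rangle/J$. This proves (\ref{excl}), the case
$n=0$ being trivial.

The ground state energy is not above that of the polarised state. Averaging
(\ref{excl}) over segments, or simply using $H_0\ge0$, we get
\[
\frac\epsilon{8S}\Bigl(\rho-\frac1\ell\Bigr)\le h_s\sqrt{2S\rho},\qquad
\delta\rho\le h_s\sqrt{2S\rho}.
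\]
These imply $\rho\lesssim h_s^2/(\epsilon+\delta)^2\lesssim1/\ell$. Since
$1-M^2/S^2\le2\rho/S$, Eq.~(\ref{a}) gives $\Delta\gtrsim\epsilon+\delta$. This
is the lower bound in (\ref{c}).

For the upper bound we first show that $m$ is not too small. Divide the ring
into $\lfloor N/\ell\rfloor$ blocks of $\ell$ sites, leaving any remaining spins
polarised. In each block take the polarised state with amplitude $\cos\alpha$,
and with amplitude $\sin\alpha$ a single magnon of wave function
$\phi_j=\sqrt{2/\ell}\,\sin(\pi j/\ell)$. The last site of each block stays
polarised, so the energies of the blocks add. As
$\sum_j\phi_j\ge\sqrt{\ell/2}$, the energy of a block is at most
\[
(\pi^2S\epsilon+\delta)\sin^2\alpha-h_s\sqrt{S\ell}\,\sin\alpha\cos\alpha .
\]
Take $\alpha$ to be a small multiple of $h_s\sqrt\ell/(\epsilon+\delta)$. The
energy per site is then at most $-ch_s^2/(\epsilon+\delta)$. The ground state
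energy per site is at least $-h_sm$, so $m\gtrsim h_s/(\epsilon+\delta)$.

Next let $Q=\sum_j\phi_jn_j$, where $\phi$ is a single such profile with $\ell$
replaced by $L=\min(\ell,\lfloor1/2\rho\rfloor+1)$. For small $c_0$ we have
$L\ge2$ and $L\asymp\ell$. From $\phi_j\ge0$ and $n_j^2\ge n_j$,
\[
\Var Q\ge\rho-\rho^2(L-1)\ge\rho/2 .
\]
From
$|\langle S^-_jS^+_{j+1}\rangle|\le\langle S^-_jS^+_j\rangle\le2S\rho$,
\[
\langle[Q,[H,Q]]\rangle\le2\pi^2SJ\rho/L^2+h_sm .
\]
The trial state $(Q-\langle Q\rangle)f$ therefore gives
\[
\Delta\le\frac{2\pi^2SJ}{L^2}+\frac{h_sm}\rho
\le\frac{2\pi^2SJ}{L^2}+\frac{2Sh_s}m\lesssim\epsilon+\delta .
\]
This completes the proof of (c).

We finally return to the absorption. Suppose $h>0$ and that $h_s$ arises from
the staggered $g$-tensor. An oscillating magnetic field along the chain then
couples to $Z+(h_s/h)X$. These two terms are the magnetic dipole mechanisms
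that were estimated separately in Ref.~\cite{mh}. By (\ref{dual}),
$\langle g|S^+|f\rangle\ge0\ge\langle g|S^-|f\rangle$, and hence
$|\langle g|X|f\rangle|\le W(g)/2$. With (\ref{element}), the amplitude for the
transition to the first excited level is
\begin{equation}
\Bigl\langle g\Bigl|Z+\frac{h_s}hX\Bigr|f\Bigr\rangle
=\frac{h_sW(g)}{2\Delta}\Bigl(1+\vartheta\frac\Delta h\Bigr),
\qquad|\vartheta|\le1,\quad W(g)\ge1 .
\label{amp}
\end{equation}
The uniform term never vanishes, and the staggered term cannot cancel it when
$\Delta<h$. Under that condition, which describes the observed region around the
gap minimum of NENP, the lowest absorption frequency of the ring is exactly
$\Delta$. No dark level lies below it.

In conclusion, Eq.~(\ref{a}) strengthens the bound of Ref.~\cite{bglw} for the
model (\ref{ham}) whenever $M\ne0$. At saturation it gives the exponent $4/5$ of
Ref.~\cite{fouet}, with a matching upper bound, for every spin. In the Haldane
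phase, Eq.~(\ref{b2}) replaces the scale $h_s$ by the field-shifted gap $h_c-h$,
up to a constant and a logarithmic factor. Equation~(\ref{b1}) relates the gap
to the staggered moment seen in NMR \cite{chiba}, uniformly up to $h_c$.

Several points remain open. If $m\le C(h_s/J)^{1/5}$ uniformly for $h<h_c$, as
scaling theory suggests, then (\ref{b1}) gives a gap of order at least
$J^{1/5}h_s^{4/5}/\ln^4(J/h_s)$ at small $h_s$ throughout that range. We have
not proved this bound on $m$. At fixed fields strictly between $h_c$ and
$h_{\rm sat}$, Eq.~(\ref{a}) improves only the coefficient of $h_s$.
Equation~(\ref{amp}) holds on every finite ring, but does not show that the
intensity per spin stays positive as $N\to\infty$. Finally, our argument uses
axial symmetry. For rhombic anisotropy with the staggered field along the easy
axis, the linear bound of Ref.~\cite{bglw} is not improved here.

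\end{document}
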